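\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\ZZ{\mathbb{Z}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}
\def\fg{\mathfrak{g}}\def\fl{\mathfrak{l}}\def\fk{\mathfrak{k}}
\def\fn{\mathfrak{n}}\def\fsl{\mathfrak{sl}}\def\fsp{\mathfrak{sp}}
\def\sd{\mathrm{sd}}\def\tr{\mathrm{tr}}

\title{Self-dual crystals and twisted fusion rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives cancellation-free rules for twisted fusion coefficients. Section 2 defines these numbers by an alternating sum over an affine Weyl group. Section 3 evaluates a different alternating sum as the number of self-dual components of a path crystal which satisfy one inequality. Section 4 contains two character factorizations which match the two sums, and Section 5 derives the rules.

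The motivation is as follows. Let $\fl$ be a simple Lie algebra with a diagram involution. The level $k$ fusion ring of $\fl$ acts on the level $k$ weights of the twisted affine algebra by matrices $N_\Lambda(a,b)$. Their entries are the annulus coefficients of twisted D-branes in the WZW model [BFS], [GG], [PZ], and the dimensions of twisted conformal blocks with three marked points [DM], [HK]. They are computed by a trigonometric Verlinde formula, or by the signed algorithm of [QRS]. Neither exhibits a set which they count. For untwisted $\fsl_N$ such a set is supplied by the puzzles of [BKPT]. We know of no earlier rule of this kind in the twisted case which allows the rank, the level and $\Lambda$ all to vary.

We obtain
\begin{enumerate}
\item[(a)] a positive rule for every twisted fusion coefficient of $\fsl_N$ at every level $k$ with $N+k$ odd (Theorem 5.3 and Remark 5.4),
\item[(b)] a positive rule for $\fsl_{2m}$ at every level, when one twisted weight is the vacuum (Theorem 5.1),
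\item[(c)] the same rule for $E_6$ at every level (Theorem 5.1).
\end{enumerate}
The objects counted lie in finite crystals of \emph{larger} groups, of types $D_{2m}$, $C_{2m}$ and $E_7$. In (b) and (c) a single set serves for all levels, and an explicit statistic gives the level at which each element first appears. For large $k$, (b) computes the restriction from $GL_{2m}$ to $Sp_{2m}$, for which positive rules were already known [Su], [ST].

In Littelmann's tensor product rule [Li] each wall of the chamber is controlled by a root operator. An alcove has one more wall, and a finite crystal usually has no root operator for it. We arrange for a symmetry to exchange this wall with an ordinary one, and then count fixed points. Several ingredients of this argument are due to others. The use of canonical bases to turn a trace into a count of fixed points is from Berenstein--Zelevinsky [BZ] and Stembridge [St]. The passage to a group of twice the rank is parallel to the domino rule of Carr\'e--Leclerc [CL]. Traces of diagram symmetries on conformal blocks were studied by Fuchs--Schweigert [FS] and by Hong [Ho], who computes them, as we do, from Teleman's vanishing theorem [Te].

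The method does not reach the case where $N+k$ is even and both twisted weights are arbitrary, nor two arbitrary twisted weights for $E_6$. These cases are not settled here.

\section{Twisted fusion coefficients}

Let $\fl$ be $\fsl_N$ ($N\ge3$) or $E_6$, with Coxeter number $h$, and let $\fk$ be the fixed subalgebra of its diagram involution. Thus $\fk$ is $\fsp_N$, $\mathfrak{so}_N$ or $F_4$, according as $N$ is even, $N$ is odd, or $\fl=E_6$. Let $W$, $Q$ and $\theta_s$ be the Weyl group, the root lattice and the highest short root of $\fk$, and let $\delta$ be half the sum of its positive roots. Put
$$A_a=\sum_{w\in W}\det(w)X^{wa}.$$
For a finite sum $f=\sum_x f_xX^x$ and a $W$-stable lattice $\Gamma$ define
\begin{equation}
[f]_\Gamma(b)=\sum_{g\in\Gamma}f_{b+g},
\qquad\hbox{so that}\qquad
[fA_a]_\Gamma(b)=\sum_{w\in W\ltimes\Gamma}\det(w)f_{b-wa}.
\end{equation}
If $f$ is $W$-invariant, the second formula shows that
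\begin{equation}
[fA_{wa}]_\Gamma(b)=[fA_a]_\Gamma(wb)=\det(w)[fA_a]_\Gamma(b),
\qquad\hbox{for $w\in W\ltimes\Gamma$.}
\end{equation}

Fix a level $k\ge1$, which we take to be even if $N$ is odd, and put $\ell=k+h$. A \emph{twisted weight} of level $k$ is a vector $a$ such that
\begin{equation}
a-\delta\ \hbox{ is a dominant weight of $\fk$}\qquad\hbox{and}\qquad
\langle a,\theta_s^\vee\rangle<\ell,
\end{equation}
where $a-\delta\in Q$ if $N$ is odd. The \emph{vacuum} is $a=\delta$. In coordinates,
$$\begin{array}{llll}
N=2m:& a_1>\cdots>a_m>0,& a_1+a_2<\ell,& a_i\in\ZZ,\\
N=2n+1:& a_1>\cdots>a_n>0,& 2a_1<\ell,& a_i\in\frac12+\ZZ.
\end{array}$$
In the first case $Q=\{x\in\ZZ^m\mid |x|\hbox{ is even}\}$, where $|x|=\sum x_i$. In the second $Q=\ZZ^n$.

Let $\Lambda$ be a dominant weight of $\fl$ of level $\le k$, and let $\chi_\Lambda$ be its character restricted to the maximal torus of $\fk$. For $\fsl_N$ we view $\Lambda$ as a partition with at most $N$ rows and $\Lambda_1-\Lambda_N\le k$. The \emph{twisted fusion coefficients} are given by the twisted Kac--Walton formula [QRS],
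\begin{equation}
N_\Lambda(a,b)=[\chi_\Lambda A_a]_{\ell Q}(b).
\end{equation}
They are dimensions of spaces of twisted conformal blocks [DM], [HK], and so $N_\Lambda(a,b)\ge0$.

\begin{prop}
With the sum over twisted weights $\kappa$ of level $k$,
$$N_\Lambda(a,b)=\sum_\kappa N_\Lambda(\delta,\kappa)M_\kappa(a,b),
\qquad\hbox{where}\quad
M_\kappa(a,b)=[A_\kappa A_a/A_\delta]_{\ell Q}(b).$$
\end{prop}
\begin{proof}
Write $\chi_\Lambda A_\delta=\sum_x n_xA_x$, with $x$ strictly dominant. Then $N_\Lambda(a,b)=\sum_x n_xM_x(a,b)$. By (2.2) for $f=A_a/A_\delta$, the function $x\mapsto M_x(a,b)$ is alternating under $W\ltimes\ell Q$. Move each $x$ into the fundamental alcove. The terms on walls vanish, and the total coefficient of $M_\kappa(a,b)$ is $[\chi_\Lambda A_\delta]_{\ell Q}(\kappa)$.
\end{proof}

\section{Self-dual components}

\subsection{Three families of crystals}

Let $G$ be a simply connected group of one of the types below, with Lie algebra $\fg$. Mark the indicated simple root $\alpha_p$, and let $L$ be the Levi subgroup obtained by deleting it.
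\begin{equation}
\begin{array}{c|c|c|c|c|c}
G&\alpha_p&\fl=\mathrm{Lie}[L,L]&h^\vee&\ell&\Gamma\\ \hline
D_{2m}&\epsilon_{2m-1}+\epsilon_{2m}&\fsl_{2m}&4m-2&K+h^\vee/2&\ell Q\\
E_7&\alpha_7&E_6&18&K+h^\vee/2&\ell Q\\
C_{2m}&2\epsilon_{2m}&\fsl_{2m}&2m+1&2K+h^\vee&\ell\ZZ^m
\end{array}
\end{equation}
Here $h^\vee$ is the dual Coxeter number of $G$. The last two columns attach a number $\ell$ and a lattice $\Gamma$ to an integer $K\ge0$. The symbols $\fk,W,Q,\delta,A_a$ refer to $\fl$, as in Section 2. Let $\theta$ be the highest root of $G$ and put $\alpha_0=-\theta$. Let $W_G$ and $W_L$ be the Weyl groups of $G$ and $L$, with longest elements $w_0=-1$ and $w_L$, and let $\rho$ and $\rho_L$ be the half sums of positive roots. Then
\begin{equation}
\rho=\rho_L+(h^\vee/2)\,\omega_p.
\end{equation}

The involution $\sigma=w_0w_L$ permutes $\alpha_0$ and the simple roots. It exchanges $\alpha_0$ with $\alpha_p$, sends $\omega_p$ to $-\omega_p$, and induces the diagram involution of $\fl$. Identify the real span of the weights of $\fk$ with the fixed space $E$ of $\sigma$, so that restriction of weights is orthogonal projection to $E$. In types $D_{2m}$ and $C_{2m}$, if $b=(b_1,\ldots,b_m)$ in the coordinates of Section 2, then
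$$2b=(b_1,\ldots,b_m,-b_m,\ldots,-b_1)\quad\hbox{in the basis $\epsilon_1,\ldots,\epsilon_{2m}$.}$$
In types $D$ and $E$ the projection of $-\alpha_p$ is $\theta_s$, which has squared length $1$ when the roots of $G$ have squared length $2$. Hence, in all three cases, the open fundamental alcove of $W\ltimes\Gamma$ is
\begin{equation}
\mathcal A=\{b\in E\mid \hbox{$b$ is strictly dominant for $\fk$ and }
\langle 2b,\alpha_p^\vee\rangle>-K-h^\vee/2\}.
\end{equation}

Let $\zeta$ be a regular integral weight of $G$, and define $\eta$ by requiring that $\eta+\rho$ is the dominant element of $W_G\zeta$. Let $B$ be the crystal of highest weight $\eta$, for example the set of Lakshmibai--Seshadri paths of shape $\eta$ [Li]. For $\pi\in B$ let $\varepsilon_i(\pi)$ be the largest $j$ with $\tilde e_i^{\,j}\pi\ne0$. The \emph{Sch\"utzenberger--Lusztig involution} is the unique bijection $\pi\mapsto\pi^*$ of $B$ such that $(\tilde e_i\pi)^*=\tilde f_i(\pi^*)$ for all $i$.

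An \emph{$L$-component} of $B$ is a connected component of the crystal graph after the edges labeled $p$ are erased. Its \emph{head} is its unique element with $\varepsilon_i=0$ for all $i\ne p$. It is \emph{self-dual} if it is stable under $*$. Define
\begin{equation}
\sd^G_K(\zeta,b)=\#\left\{\begin{array}{c}
\hbox{self-dual $L$-components of $B$ whose head $\pi$}\\
\hbox{has weight $2b-\rho_L$ and satisfies $\varepsilon_p(\pi)\le K$}
\end{array}\right\}.
\end{equation}

\subsection{The trace formula}

Choose a representative $\dot\sigma\in G$ of $\sigma$ such that
\begin{equation}
\hbox{$\dot\sigma^2$ is central, and $\mathrm{Ad}\,\dot\sigma$ is the identity on $\fg_{\alpha_i}$ whenever $\sigma\alpha_i=\alpha_i$.}
\end{equation}
Explicit choices are given in Section 4. Then there are nonzero root vectors $E_i\in\fg_{\alpha_i}$, including $E_0\in\fg_{-\theta}$, which are permuted by $\mathrm{Ad}\,\dot\sigma$. Let $V$ be the irreducible $G$-module of highest weight $\eta$ and put
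$$\tau_\zeta=\sum_{\gamma\in E}\tr(\dot\sigma,V_\gamma)X^\gamma.$$
As a function on the maximal torus $T_0$ of the subgroup with Lie algebra $\fk$, this is $t\mapsto\tr(\dot\sigma t,V)$.

\begin{thm}
Use notations as in (3.1)--(3.5). If $\langle\eta,\theta^\vee\rangle\le2K$ and $b\in\mathcal A$, then
$$\sd^G_K(\zeta,b)=\big|\,[\tau_\zeta A_{\rho_L}]_{2\Gamma}(2b)\,\big|.$$
\end{thm}

Put $\gamma=2b-\rho_L$. If $\gamma-\eta$ is not in the root lattice of $G$ then both sides are $0$, so assume that it is. The space
\begin{equation}
\mathcal C=\{v\in V_\gamma\mid E_iv=0\hbox{ for $i\ne0,p$, and }E_p^{K+1}v=E_0^{K+1}v=0\}
\end{equation}
is stable under $\dot\sigma$. The theorem follows from the next two lemmas, which compute the trace on $\mathcal C$ in two ways.

\begin{lemma}
$|\tr(\dot\sigma,\mathcal C)|=\sd^G_K(\zeta,b)$.
\end{lemma}
\begin{proof}
Complete the $E_i$, $i\ne0$, to Chevalley generators $E_i,F_i$, and let $\{u_\pi\mid\pi\in B\}$ be the dual canonical basis of $V$. We use two of its properties.
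\begin{enumerate}
\item[(1)] If $j=\varepsilon_i(\pi)$ then $E_i^ju_\pi=j!\,u_{\tilde e_i^{\,j}\pi}$ and $E_i^{j+1}u_\pi=0$. The analogous statement holds for $F_i$ and $\tilde f_i$ [Ka, Lemma 5.1.1].
\item[(2)] The linear map $u_\pi\mapsto u_{\pi^*}$ intertwines $E_i$ and $F_i$ ([Lu, \S21.1], see also [BZ]).
\end{enumerate}
By (1), $\ker E_i^j$ is spanned by the $u_\pi$ with $\varepsilon_i(\pi)<j$. By (2) and Schur's lemma, $u_\pi\mapsto u_{\pi^*}$ is a scalar multiple of a representative of $w_0$.

Thus the $u_\pi$, for heads $\pi$ of weight $\gamma$, form a basis of the $L$-highest vectors in $V_\gamma$. Let $\pi^-$ be the lowest element of the $L$-component of $\pi$. Applying maximal divided powers of the $F_i$ along a reduced word for $w_L$ shows, by (1), that a fixed representative of $w_L$ takes each of these $u_\pi$ to $u_{\pi^-}$. Two representatives of $\sigma$ differ by a torus element, and so
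$$\dot\sigma u_\pi=c\,u_{\pi^\dagger},\qquad\hbox{where}\quad\pi^\dagger=(\pi^-)^*,$$
for a scalar $c$ which does not depend on $\pi$. Since $\dot\sigma$ has finite order, $|c|=1$.

The element $\dot\sigma$ exchanges $\ker E_p^{K+1}$ and $\ker E_0^{K+1}$. Therefore $\mathcal C$ has a basis consisting of the $u_\pi$ such that $\pi$ is a head of weight $\gamma$ with $\varepsilon_p(\pi)\le K$ and $\varepsilon_p(\pi^\dagger)\le K$. The trace is $c$ times the number of these with $\pi^\dagger=\pi$. Finally, $\pi^\dagger=\pi$ exactly when the $L$-component of $\pi$ is self-dual.
\end{proof}

\begin{lemma}
$\tr(\dot\sigma,\mathcal C)=[\tau_\zeta A_{\rho_L}]_{2\Gamma}(2b)$.
\end{lemma}
\begin{proof}
Let $\hat\fg$ be the untwisted affine algebra of $\fg$, with positive nilpotent part $\hat\fn$, Weyl group $\hat W$ and Weyl vector $\hat\rho$. Let $\lambda$ be the dominant weight with label $K$ at the nodes $0$ and $p$ and label $0$ elsewhere. It has level $2K$ and finite part $K\omega_p$. Let
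$$Y=U(\hat\fn)\Big/\sum_iU(\hat\fn)e_i^{\langle\lambda,\alpha_i^\vee\rangle+1}$$
be the integrable module of lowest weight $-\lambda$. Make $\hat\fn$ act on $V$ by $e_i\mapsto E_i$. Up to conjugation by the torus, this is evaluation of loops at a nonzero point. Let $\mathcal E^j$ be the weight space of $\mathrm{Ext}^j_{\hat\fn}(Y,V)$, for the finite torus, of weight $\xi=K\omega_p+\gamma$. Then $\mathcal E^0=\mathcal C$.

We claim that $\mathcal E^j=0$ for $j>0$. By (3.2), $\xi+\rho=(K+h^\vee/2)\omega_p+2b$. So (3.3) says that $\xi$ is dominant of level $\le2K$. Teleman's theorem ([Te], see also [Ku, Ch.~4]) states that if $\lambda$ is dominant of a given level, and $\eta$ and $\xi$ are dominant of at most that level, then the $\fg$-module of highest weight $\xi$ does not occur in
$$H_j\big(\fg\otimes z^{-1}\CC[z^{-1}],\,L(\lambda)\otimes V\big),\qquad j>0,$$
where $L(\lambda)$ is the integrable highest weight module and $V$ is an evaluation module at a nonzero point. By Kostant's theorem, the homology of the finite nilradical $\fn_-$ with coefficients in a finite dimensional $\fg$-module has no dominant weight in positive degree. So the Hochschild--Serre spectral sequence gives $H_j(\hat\fn_-,L(\lambda)\otimes V)_\xi=0$ for $j>0$. The Chevalley involution identifies this space with the dual of $\mathcal E^j$, which proves the claim.

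The diagram automorphism $\sigma$ acts on $\hat\fn$, and on $Y$ fixing the lowest vector. Choose a minimal graded free resolution of $Y$ which is $\sigma$-equivariant. Its terms are $U(\hat\fn)\otimes H_j(\hat\fn,Y)$. By [GL] the weights of $H_j(\hat\fn,Y)$ are the $\hat\rho-w(\lambda+\hat\rho)$ with $w\in\hat W$ of length $j$, each occurring once. Only finitely many of them have finite part in a given bounded set, so the resulting complex computing $\mathcal E^\bullet$ is finite dimensional.

Write $\mathrm{ch}^\sigma$ for the generating function of the traces of $\sigma$ on the $\sigma$-fixed weight spaces. The resolution and the twining character formula [FSS] give
$$\sum_j(-1)^j\mathrm{ch}^\sigma H_j(\hat\fn,Y)
=\frac{\mathrm{ch}^\sigma Y}{\mathrm{ch}^\sigma U(\hat\fn)}
=\sum_{w\in\hat W^\sigma}\mathrm{sgn}(w)X^{\hat\rho-w(\lambda+\hat\rho)},$$
where $\mathrm{sgn}$ is the sign character of the Coxeter group $\hat W^\sigma$. Taking the alternating sum of the traces on the complex, and using the claim,
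\begin{equation}
\tr(\dot\sigma,\mathcal C)=\sum_{w\in\hat W^\sigma}\mathrm{sgn}(w)\,\tr(\dot\sigma,V_{\gamma+y-wy}),
\qquad y=K\omega_p+\rho,
\end{equation}
where $\hat W$ acts on finite weights at level $2K+h^\vee$.

At this level the fixed points of the diagram automorphism form the affine space $(K+h^\vee/2)\omega_p+E$. On this space $\hat W^\sigma$ acts as the group generated by the reflections in the walls of the fixed part of the fundamental alcove. Translate the space to $E$. Then $y$ becomes $\rho_L$, the alcove becomes $2\mathcal A$, the group becomes $W\ltimes2\Gamma$ and $\mathrm{sgn}$ becomes $\det$. Since $\gamma+\rho_L=2b$, the result follows from (3.7) and (2.1).
\end{proof}

\section{Factorization of characters}

Let $\psi$ be the ring homomorphism given by $\psi(X^x)=X^{2x}$, so that
\begin{equation}
[\psi f]_{2\Gamma}(2b)=[f]_\Gamma(b).
\end{equation}
Write $f\sim f'$ if $f=cf'$ for a constant $c$ with $|c|=1$.

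\subsection{Types $D_{2m}$ and $E_7$}

Let $\Lambda$ be a dominant weight of $\fl$, viewed in the span of the roots of $L$. Define
\begin{equation}
\zeta_\Lambda=2(\Lambda+\rho_L)+c\,\omega_p,
\end{equation}
where $c\in\RR$ is the unique number such that $\langle\zeta_\Lambda,\alpha_p\rangle$ is an odd integer and $\langle\zeta_\Lambda,\theta+\alpha_p\rangle\in\{0,2\}$. Then
\begin{equation}
\langle\zeta_\Lambda,\alpha\rangle\equiv\langle\omega_p,\alpha\rangle\pmod2
\qquad\hbox{for every root $\alpha$ of $G$,}
\end{equation}
and $\zeta_\Lambda$ is integral and regular. In type $D_{2m}$ its coordinates are $\zeta_i=2\Lambda_i-2i+c'$, with $c'\in\frac12+\ZZ$ determined by $\zeta_1+\zeta_2+\zeta_{2m-1}+\zeta_{2m}\in\{0,2\}$.

The positive roots of $G$ project to $E$ as follows. Those of $L$ give each long positive root of $\fk$ once and each short positive root twice. The others are the weights of $\Lambda^2\CC^{2m}$, or of a $27$-dimensional $E_6$-module. They give each short root of $\fk$, of either sign, once, and they give $0$ exactly $r$ times, where $r=m$ or $r=3$. Let $\beta_1,\ldots,\beta_r$ be the positive roots which project to $0$. They are mutually orthogonal, they span $E^\perp$, and their sum is $2\omega_p$.

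Let $\varphi_j\colon SL_2\to G$ be the root homomorphism for $\beta_j$. The images commute with each other and with $T_0$. Put
$$\dot\sigma=\prod_j\varphi_j\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\qquad\hbox{and}\qquad
x=\prod_j\varphi_j\begin{pmatrix}\sqrt{-1}&0\\0&-\sqrt{-1}\end{pmatrix}.$$
Then $\dot\sigma t$ is conjugate to $xt$ for $t\in T_0$, and $X^\mu(x)=\exp(\pi\sqrt{-1}\langle\mu,\omega_p\rangle)$. In particular $\dot\sigma^2=x^2$ is central. A root fixed by $\sigma$ is strongly orthogonal to every $\beta_j$, so (3.5) holds.

\begin{prop}
If $\zeta=\zeta_\Lambda$ then $\tau_\zeta A_{\rho_L}\sim\psi(\chi_\Lambda A_\delta)$.
\end{prop}
\begin{proof}
Evaluate the Weyl character formula at $xt$. Up to sign, the numerator is $\sum_{w\in W_G}f(w)$, where $f(w)=\det(w)X^{w\zeta}(xt)$. Since $X^{\beta_j}(xt)=-1$, (4.3) gives
$$f(s_{\beta_j}w)=-(-1)^{\langle w\omega_p,\beta_j\rangle}f(w).$$
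Let $S$ be the group generated by the $s_{\beta_j}$. The sum over a coset $Sw$ is $0$ unless $\langle w\omega_p,\beta_j\rangle=\pm1$ for all $j$. Because $\omega_p=\frac12\sum\beta_j$, comparing lengths shows that this condition means $w\omega_p=\frac12\sum\pm\beta_j$, that is, $w\in SW_L$. As $S\cap W_L=1$, the numerator is
$$\pm2^rX^\zeta(x)\sum_{w\in W_L}\det(w)X^{2w(\Lambda+\rho_L)}(t).$$
Let $\Delta_l$ and $\Delta_s$ be the products of $X^{\alpha/2}-X^{-\alpha/2}$ over the long and the short positive roots of $\fk$. By the Weyl character formula for $L$,
$$\hbox{numerator}\sim2^r\,\psi(\chi_\Lambda\Delta_l\Delta_s^2).$$
In the Weyl denominator at $xt$, the roots of $L$ contribute $\Delta_l\Delta_s^2$, each $\beta_j$ contributes $2$, and the remaining roots contribute $(X^{\alpha/2}+X^{-\alpha/2})^2$ for each short positive root $\alpha$, all up to $\sim$. Hence
$$\hbox{denominator}\sim2^r\Delta_l\,\psi(\Delta_s)^2,
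\qquad\hbox{and so}\qquad
\tau_\zeta\sim\psi(\chi_\Lambda\Delta_l)/\Delta_l.$$
The long roots of $\fk$ and the doubles of its short roots form a root system with Weyl group $W$ and Weyl vector $\rho_L$. Its denominator formula is $A_{\rho_L}=\Delta_l\,\psi(\Delta_s)$. Since $A_\delta=\Delta_l\Delta_s$, the result follows.
\end{proof}

\subsection{Type $C_{2m}$}

Let $x_1,\ldots,x_{2m},y_1,\ldots,y_{2m}$ be a symplectic basis of $\CC^{4m}$, where $x_i$ has weight $\epsilon_i$, and put $i'=2m+1-i$. Let $\dot\sigma$ be the involution which exchanges $x_i$ with $y_{i'}$ for $i\le m$, and $x_i$ with $-y_{i'}$ for $i>m$. It is symplectic. It commutes with the root vector $x_{m+1}\mapsto x_m$, $y_m\mapsto-y_{m+1}$ of the only fixed simple root, so (3.5) holds. The following is a case of the factorizations in [AK]; we include the short proof.

\begin{prop}
Let $\kappa_1>\cdots>\kappa_m>0$ be integers and let $a_1>\cdots>a_m>0$ be in $\frac12+\ZZ$. If $\zeta=(2\kappa_1,\ldots,2\kappa_m,2a_1,\ldots,2a_m)$, then
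$$\tau_\zeta A_{\rho_L}=\pm\psi(A_\kappa A_a/A_\delta).$$
\end{prop}
\begin{proof}
An element $t\in T_0$ acts on $x_i$ and $y_{i'}$ by the same scalar $t_i$, and $t_{i'}=t_i^{-1}$. So $\dot\sigma t$ is conjugate to the torus element $z=(t_1,\ldots,t_m,-t_1,\ldots,-t_m)$. In the Weyl numerator $\det(z_i^{\zeta_j}-z_i^{-\zeta_j})$, replace rows $i$ and $m+i$ by half their sum and half their difference. The first $m$ exponents are even and the last $m$ are odd, so the matrix becomes block diagonal. Thus the numerator is $\pm2^m\psi(A_\kappa A_a)$. The denominator is the special case $\kappa=\delta=(m,\ldots,1)$ and $a=(m-\frac12,\ldots,\frac12)=\rho_L/2$, and so it is $\pm2^m\psi(A_\delta)A_{\rho_L}$.
\end{proof}

\section{The fusion rules}

\subsection{Fusion with the vacuum}

\begin{thm}
Let $(\fl,G)$ be $(\fsl_{2m},D_{2m})$ with $m\ge2$, or $(E_6,E_7)$. Let $\Lambda$ have level $\le k$, let $\zeta_\Lambda$ be as in (4.2), and let $b$ be a twisted weight of level $k$. Then
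$$N_\Lambda(\delta,b)=\sd^G_K(\zeta_\Lambda,b),
\qquad\hbox{where}\quad
K=\begin{cases}k+1,&\hbox{for $\fsl_{2m}$,}\\ k+3,&\hbox{for $E_6$.}\end{cases}$$
\end{thm}
\begin{proof}
With this $K$, the number $\ell$ of (3.1) is $k+h$. The level hypothesis of Theorem 3.1 says that $|\langle\zeta_\Lambda,\alpha\rangle|<2\ell$ for all roots $\alpha$ of $G$. For roots of $L$ this holds because $|\langle\Lambda+\rho_L,\alpha\rangle|\le\ell-1$. On the other positive roots the values of $\zeta_\Lambda$ lie between $\langle\zeta_\Lambda,\alpha_p\rangle$ and $\langle\zeta_\Lambda,\theta\rangle$. Now $\theta-\alpha_p$ is a sum of two roots of $L$: it is $(\epsilon_1-\epsilon_{2m})+(\epsilon_2-\epsilon_{2m-1})$ in type $D$, and $122321+101111$ in Bourbaki's notation for $E_6$. Hence $0\le\langle\zeta_\Lambda,\theta-\alpha_p\rangle\le4\ell-4$. Since $\langle\zeta_\Lambda,\theta+\alpha_p\rangle\in\{0,2\}$, both extreme values have absolute value at most $2\ell-1$.

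By Theorem 3.1, Proposition 4.1 and (4.1),
$$\sd^G_K(\zeta_\Lambda,b)=\big|\,[\chi_\Lambda A_\delta]_{\ell Q}(b)\,\big|=N_\Lambda(\delta,b).\qedhere$$
\end{proof}

\begin{remark}
The weight $\zeta_\Lambda$ does not depend on $k$. So the multiplicity of the $\fk$-module of highest weight $b-\delta$ in the $\fl$-module of highest weight $\Lambda$ is the number of all self-dual components with head of weight $2b-\rho_L$. The component with head $\pi$ is counted at level $k$ exactly when $k\ge\varepsilon_p(\pi)-1$ for $\fsl_{2m}$, or $k\ge\varepsilon_p(\pi)-3$ for $E_6$.

For example, take the $\fsl_4$-module $\Lambda^2\CC^4$. Then $\zeta_\Lambda=\frac12(9,5,-3,-7)$ and $\eta=3\omega_4$. There are two self-dual components. Their heads have weights $\frac12(1,1,-1,-1)$ and $\frac32(1,1,-1,-1)$, with $\varepsilon_4=2$ and $\varepsilon_4=3$. They correspond to $b=(2,1)$ and $b=(3,2)$, that is, to the $\fsp_4$-modules of dimensions $1$ and $5$. The first appears from level $1$ on, and the second from level $2$ on.
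\end{remark}

\subsection{Arbitrary weights for $\fsl_N$}

Let $\fl=\fsl_N$ and assume that $\ell=N+k$ is odd. Let $2m$ be whichever of $N$ and $k$ is even. Normalize $\Lambda$ so that $\Lambda_N=0$, and put
$$I=\{\tfrac12,\tfrac32,\ldots,\tfrac\ell2-1\}.$$
Define a partition $\Lambda^\sharp$ and, for each twisted weight $a$, an $m$-element subset $a^\sharp$ of $I$, by
\begin{equation}
\begin{array}{lll}
\Lambda^\sharp=\Lambda,& a^\sharp=\{|\tfrac\ell2-a_1|,\ldots,|\tfrac\ell2-a_m|\},&\hbox{if $N$ is even,}\\[2pt]
\Lambda^\sharp=\hbox{the transpose of $\Lambda$},& a^\sharp=I\setminus\{a_1,\ldots,a_n\},&\hbox{if $N=2n+1$.}
\end{array}
\end{equation}
List $a^\sharp$ in decreasing order. Let
$$\mathcal K=\{\kappa\in\ZZ^m\mid\kappa_1>\cdots>\kappa_m>0,\ \kappa_1+\kappa_2<\ell\},$$
and for $\kappa\in\mathcal K$ put $\bar\kappa=(\min(\kappa_1,\ell-\kappa_1),\kappa_2,\ldots,\kappa_m)$ and
\begin{equation}
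\zeta(\kappa,a)=(2\bar\kappa_1,\ldots,2\bar\kappa_m,\,2a^\sharp_1,\ldots,2a^\sharp_m).
\end{equation}

\begin{thm}
Use notations as in (3.4), (4.2), (5.1) and (5.2), and assume $m\ge2$. Let $\Lambda$ have level $\le k$ and let $a$ and $b$ be twisted weights of level $k$. If $N$ is even and $|\Lambda|+|a|+|b|$ is odd, then $N_\Lambda(a,b)=0$. In all other cases
$$N_\Lambda(a,b)=\sum_{\kappa\in\mathcal K}
\sd^{D_{2m}}_{\ell-2m+1}\big(\zeta_{\Lambda^\sharp},\,\kappa\big)\cdot
\sd^{C_{2m}}_{(\ell-2m-1)/2}\big(\zeta(\kappa,a),\,b^\sharp\big).$$
\end{thm}
\begin{proof}
(a) Suppose that $N=2m$. Every exponent $x$ of $\chi_\Lambda A_a$ has $|x|\equiv|\Lambda|+|a|\pmod 2$, and the elements of $\ell Q$ have even sum. This gives the vanishing statement. So assume that $|\Lambda|+|a|+|b|$ is even, and let $\Gamma=\ell\ZZ^m$.

We first note that, for $W$-invariant $f$,
\begin{equation}
[fA_a]_\Gamma(b)=\pm[fA_{a^\sharp}]_\Gamma(b^\sharp).
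\end{equation}
Indeed, if $z=(\ell/2,\ldots,\ell/2)$ then $wz-z\in\Gamma$ for all $w\in W$. So, by (2.1), subtracting $z$ from both $a$ and $b$ leaves the left side unchanged. The vectors $a-z$ and $b-z$ are signed permutations of $a^\sharp$ and $b^\sharp$, and (5.3) follows from (2.2).

Now apply Proposition 2.1. By Theorem 5.1, $N_\Lambda(\delta,\kappa)$ is the first factor in the statement. If it is nonzero then $|\kappa|+|\delta|\equiv|\Lambda|$, and so every exponent $x$ of $A_\kappa A_a/A_\delta$ has $|x|\equiv|b|$. Since $\ell$ is odd, the elements of $\Gamma$ outside $\ell Q$ have odd sum and contribute nothing. Thus
$$M_\kappa(a,b)=[A_\kappa A_a/A_\delta]_\Gamma(b)
=\pm[A_{\bar\kappa}A_a/A_\delta]_\Gamma(b)
=\pm[A_{\bar\kappa}A_{a^\sharp}/A_\delta]_\Gamma(b^\sharp),$$
by (2.2) and (5.3). The entries of $\zeta(\kappa,a)$ are distinct, positive and less than $\ell$. So Theorem 3.1 applies in type $C_{2m}$, with $K=(\ell-2m-1)/2$. Together with Proposition 4.2 and (4.1), it shows that $|M_\kappa(a,b)|$ is the second factor in the statement.

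It remains to see that $M_\kappa(a,b)\ge0$. By the formula of Andersen--Paradowski [AP], for the quantum group of $\fsp_{2m}$ at a root of unity of odd order $\ell>2m$, this alternating sum over $W\ltimes\ell Q$ is the multiplicity of the Weyl module of highest weight $b-\delta$ as a direct summand of the tensor product of the Weyl modules of highest weights $\kappa-\delta$ and $a-\delta$. This completes the case $N=2m$.

The same parity argument, with (5.3), gives
\begin{equation}
N_\Lambda(a,b)=\big|\,[\chi_\Lambda A_{a^\sharp}]_{\ell\ZZ^m}(b^\sharp)\,\big|
\qquad\hbox{if $N=2m$ and $|\Lambda|+|a|+|b|$ is even.}
\end{equation}
Every pair of $m$-element subsets of $I$ occurs as $(a^\sharp,b^\sharp)$ in (5.4), because replacing $b_1$ by $\ell-b_1$ changes the parity of $|b|$ and preserves $b^\sharp$.

\smallskip\noindent
(b) Suppose that $N=2n+1$ and $k=2m$. We reduce to (a) by a level-rank duality of the kind studied in [NS]. Let $\omega=e^{2\pi\sqrt{-1}/\ell}$. The matrix
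$$\mathcal S=\Big(\tfrac2{\sqrt\ell}\sin\tfrac{2\pi xj}{\ell}\Big)_{x\in I,\ 1\le j\le n+m}$$
is orthogonal. For $J\subseteq\{1,\ldots,n+m\}$ write $\omega^{\pm J}=\{\omega^{\pm j}\mid j\in J\}$. Apply Fourier inversion on $(\ZZ/\ell\ZZ)^n$ to (2.4), and collect the terms into $W$-orbits. The nonregular orbits contribute $0$, and the result is
$$N_\Lambda(a,b)=\sum_{\#J=n}s_\Lambda(1,\omega^{\pm J})\det\mathcal S_{a,J}\det\mathcal S_{b,J},$$
where $s_\Lambda$ is the Schur function.

The sets $\{1\}\cup\omega^{\pm J}$ and $\omega^{\pm J^c}$ partition the $\ell$th roots of unity. Hence the elementary and complete symmetric functions satisfy $e_j(1,\omega^{\pm J})=(-1)^jh_j(\omega^{\pm J^c})$ for $j<\ell$. In the determinant $s_\Lambda=\det(e_{\Lambda^\sharp_i-i+j})_{1\le i,j\le k}$ all indices are less than $\ell$, and so
$$s_\Lambda(1,\omega^{\pm J})=(-1)^{|\Lambda|}s_{\Lambda^\sharp}(\omega^{\pm J^c}).$$
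By Jacobi's theorem on complementary minors,
$$\det\mathcal S_{a,J}\det\mathcal S_{b,J}=\pm\det\mathcal S_{a^\sharp,J^c}\det\mathcal S_{b^\sharp,J^c},$$
with a sign that does not depend on $J$. Fourier inversion on $(\ZZ/\ell\ZZ)^m$ now gives
\begin{equation}
N_\Lambda(a,b)=\pm[\chi_{\Lambda^\sharp}A_{a^\sharp}]_{\ell\ZZ^m}(b^\sharp),
\end{equation}
where the right side is formed for $\fsl_{2m}$. The left side is nonnegative, and $\Lambda^\sharp$ is a weight of $\fsl_{2m}$ of level at most $N=\ell-2m$. By (5.4), $N_\Lambda(a,b)$ is therefore a twisted fusion coefficient of $\fsl_{2m}$ at level $N$, with the same data $\ell$, $\Lambda^\sharp$, $a^\sharp$ and $b^\sharp$. The formula follows from (a).
\end{proof}

\begin{remark}
The only case with $N+k$ odd which the theorem omits is $k=2$. There (5.5) still holds, with $m=1$. Put $d=\Lambda^\sharp_1-\Lambda^\sharp_2+1$. Then $\chi_{\Lambda^\sharp}=X^{d-1}+X^{d-3}+\cdots+X^{1-d}$, and its exponents are distinct modulo $\ell$. Hence $N_\Lambda(a,b)=1$ if exactly one of $b^\sharp-a^\sharp$ and $b^\sharp+a^\sharp$ is congruent modulo $\ell$ to one of these exponents, and $N_\Lambda(a,b)=0$ otherwise.
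\end{remark}

\end{document}
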